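# A short proof of the Bianchi–Mongodi theorem on minimal kernels and Levi currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the full theorem of Bianchi and Mongodi comparing minimal kernels, Levi currents and local maximum sets. The original proof rests on Shcherbina's theorem on polynomial hulls of graphs, Nishino's theorem on families of compact curves, and the structure theory of Słodkowski and Tomassini. Ours uses none of these. Beyond the definitions, it needs only textbook tools, chiefly Hahn–Banach, Sard, Stokes and the linear Dirichlet problem.

## 1. The theorem

Manifolds are connected and second countable. We write $dd^c=\frac i\pi\partial\bar\partial$, abbreviate plurisubharmonic to psh, and denote the boundary of a set $L$ by $bL$.

A complex manifold $X$ is *weakly complete* if it has a continuous psh exhaustion function. Let $\mathrm{Psh}^k$ be the cone of $C^k$ psh functions on $X$. The *minimal kernel* $\Sigma^k$ is the closed set of points at which no exhaustion function in $\mathrm{Psh}^k$ is strictly psh. Put
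$$\mathcal E^k_x=\{\xi\in T_xX:\ du(\xi)=0\text{ for all }u\in \mathrm{Psh}^k\}.$$

A *Levi current* is a nonzero positive current $T$ of bidimension $(1,1)$ such that $dd^cT=0$ and $T\wedge dd^cu=0$ for all $u\in\mathrm{Psh}^0$. Let $F$ be the union of the supports of all Levi currents.

A nonempty compact set $K$ is a *local maximum set* if each of its points has a neighbourhood $V$ such that
$$\max_{K\cap L}h=\max_{K\cap bL}h$$
for every compact $L\subset V$ and every $h$ strictly psh near $L$. Here $\max\emptyset=-\infty$.

**Theorem** (Bianchi–Mongodi [BM1, Theorem 1.1]). *Let $X$ be weakly complete. Then $F\subseteq\Sigma^k$ for all $k\ge0$, and:*

1. *If a Levi current has compact support, that support is a local maximum set.*
2. *Every local maximum set $K$ contains the support of a Levi current. In particular, $K\cap F\ne\emptyset$.*

*Suppose further that $X$ is a surface, $\phi\in\mathrm{Psh}^k$ is an exhaustion function, and $Y$ is a connected component of $\{\phi=c\}$ on which $d\phi\neq0$.*

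3. *Let $4\le k\le\infty$. If $U\subseteq\Sigma^k$ is open in $Y$ and $\dim_{\mathbb R}\mathcal E^k_x=2$ for some $x\in U$, then $X$ is a union of compact complex curves. In particular, $F=\Sigma^k=X$.*
4. *Let $2\le k\le\infty$. If $Y\subseteq\Sigma^k$, then for some $c'<c$ the connected component $M$ of $\phi^{-1}([c',c])$ containing $Y$ lies in $F$. In particular, $Y\subseteq F$.*

### Previous proofs and what is new

The inclusion $F\subseteq\Sigma^k$ and items (1) and (2) are the easier part. They are generalized in [BM2]. Item (1) already follows from Sibony [Si1, Theorem 3.1], and the truncation argument we use for it also appears in [DT, Lemma 2.2]. The duality argument in (2) is Sibony's [Si2, Proposition 2.1].

The main simplification is in (3) and (4), for which the only earlier proof I know is that of [BM1].

| Step | Inputs in [BM1] | Replacement here |
|---|---|---|
| (2) | Duality, and the decomposition of local maximum sets [Sl1, Sl2] | Duality and a maximum point |
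| (3), finding compact curves | Local maximum property of slices of $\Sigma^k$ [MST, Theorem 3.2], and their foliation by discs [ST, Lemma 4.1], which rests on Shcherbina's theorem [Sh] | Two explicit psh functions (§4) |
| (3), covering $X$ | Nishino's theorem [Ni] | A linear Dirichlet problem and Stokes' formula (§5) |
| (4) | The propagation theorem [ST, Theorem 3.9], disintegration of currents, and closedness of $F$ | Stokes' formula and one explicit current (§3) |

The key observation is that the curves in (3) are regular fibres of a map to $\mathbb R^2$, so they have self-intersection zero. Such a curve has a pluriharmonic Green function on every large regular sublevel domain (Lemma 4). Two such functions produce a compact curve through every point. No Kähler metric is needed.

We also get slightly more in (4): $M$ is exactly the support of a single *closed* Levi current with continuous coefficients.

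Several ideas have precedents. Lemma 2 is a variant of [ST, Theorem 3.6], [MST, Theorem 3.2] and [Sl2, Lemma 4.8], and is proved here directly. Lemma 4 combines the sign computation behind the Hodge index theorem with a boundary integral in the spirit of Grauert–Riemenschneider [GR]. Taking the quotient of two closed holomorphic 1-forms is the Castelnuovo–de Franchis device, used on open Kähler manifolds by Napier and Ramachandran [NR].

### Conventions

Let $T$ be positive, $dd^c$-closed and of bidimension $(1,1)$, and let $u$ be continuous and psh. The product appearing in the definition of a Levi current is defined in [DS, §2] and [Si2, §4] by
$$T\wedge dd^cu=d(d^cu\wedge T)-d^c(du\wedge T)-dd^c(uT).\tag{1.1}$$
Each product here is locally the limit of the same product for the mollifications of $u$. In particular, $T\wedge dd^cu$ is a positive measure.

Fix a Hermitian form $\omega$ on $X$. Fix also a smooth convex function $\chi:\mathbb R\to\mathbb R$ with $\chi=0$ on $(-\infty,0]$ and $0<\chi'\le1$ on $(0,\infty)$. We will use that every $C^2$ psh function $u$ satisfies
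$$dd^ce^u\ge e^u\,du\wedge d^cu.\tag{1.2}$$

## 2. The statements in arbitrary dimension

If $T$ has compact support, (1.1) shows that the positive measure $T\wedge dd^cu$ has total mass zero. Hence:

> **(A)** Every nonzero, compactly supported, positive, $dd^c$-closed current of bidimension $(1,1)$ is a Levi current.

**Proof that $F\subseteq\Sigma^k$.** Let $T$ be a Levi current and $p\notin\Sigma^k$. Some $u\in\mathrm{Psh}^k$ satisfies $dd^cu\ge\varepsilon\, dd^c|z|^2$ in coordinates near $p$, with $\varepsilon>0$. There we have $0=T\wedge dd^cu\ge\varepsilon\, T\wedge dd^c|z|^2$, so $T$ vanishes near $p$. ∎

**Lemma 1.** *Suppose a nonempty compact set $K$ is not a local maximum set. Then there are $g\in C_c^\infty(X)$ and $p\in K$ such that $g$ is psh near $K$, strictly psh at $p$, and $g(p)>0$.*

*Proof.* There are a compact set $L$ in a chart, a function $h$ strictly psh near $L$, and a point $p\in K\cap L$ such that, after adding a constant to $h$,
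$$\max_{K\cap bL}h<0<h(p).$$
The mollifications of $h$ are strictly psh near $L$ and decrease to $h$. Since $K\cap bL$ is compact, we may therefore assume that $h$ is smooth.

The function equal to $\chi(h)$ on $L$ and to $0$ elsewhere is smooth and psh on the open set $X\setminus(bL\cap\{h\ge0\})$, which contains $K$. It is positive and strictly psh at $p$. Multiply it by a cutoff that is compactly supported in this open set and equals $1$ near $K$. ∎

**Proof of (1).** If $K=\operatorname{spt}T$ were not a local maximum set, the function of Lemma 1 would give $\langle T,dd^cg\rangle>0$. This contradicts $dd^cT=0$. ∎

**Proof of (2).** No $u\in C^\infty(X,\mathbb R)$ is strictly psh at every point of $K$. Otherwise, take coordinates $z$ centred at a maximum point of $u|_K$. For small $\varepsilon>0$, the function $u-\varepsilon|z|^2$ violates the local maximum property on a small closed ball about that point.

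Let $S$ be the compact space of unit tangent vectors at points of $K$, and let $J$ be the complex structure. The functions $\xi\mapsto dd^cu(\xi,J\xi)$, for $u\in C^\infty(X,\mathbb R)$, form a linear subspace of $C(S,\mathbb R)$. We have just seen that it misses the open convex cone of strictly positive functions. By the Hahn–Banach and Riesz theorems, it is annihilated by a probability measure $\mu$ on $S$. The formula
$$\langle T,\alpha\rangle=\int_S\alpha(\xi,J\xi)\,d\mu(\xi)$$
defines a nonzero, positive, $dd^c$-closed current of bidimension $(1,1)$ supported in $K$. By (A), it is a Levi current. ∎

From now on $X$ is a surface, and $\phi\in\mathrm{Psh}^k$ is an exhaustion function with $k\ge2$. We orient the regular part of each level of $\phi$ as the boundary of the sublevel set. For every semipositive $(1,1)$-form $\gamma$ we have $d\phi\wedge d^c\phi\wedge\gamma\ge0$. This means that
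$$d^c\phi\wedge\gamma\ge0\quad\text{on the regular part of each level of }\phi.\tag{2.1}$$

## 3. Proof of (4)

The form $\gamma=dd^ce^\phi$ is continuous, semipositive, and closed as a current. At a point where $d\phi\neq0$ and $\gamma^2=0$, it has rank at most one, so (1.2) gives
$$\gamma=\text{a positive multiple of }d\phi\wedge d^c\phi.\tag{3.1}$$
This holds on $Y$, because $e^\phi$ is a $C^k$ psh exhaustion function and $Y\subseteq\Sigma^k$.

The flow of $\nabla\phi/|\nabla\phi|^2$ identifies a neighbourhood of $Y$ with $Y\times(c-\delta,c+\delta)$, with $\phi$ as second coordinate. Fix $c'\in(c-\delta,c)$. The set $M=Y\times[c',c]$ is compact, connected and relatively open in $\phi^{-1}([c',c])$, so it is the component containing $Y$.

Put $Y'=Y\times\{c'\}$. Stokes' formula, justified by approximating $e^\phi$ in $C^2(M)$ by smooth functions, gives
$$\int_M\gamma^2=e^c\int_Yd^c\phi\wedge\gamma-e^{c'}\int_{Y'}d^c\phi\wedge\gamma.$$
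The integral over $Y$ vanishes by (3.1), and the integral over $Y'$ is nonnegative by (2.1). Since $\gamma^2\ge0$, we get $\gamma^2=0$ on $M$. Thus (3.1) holds throughout $M$, and in particular $d\phi\wedge\gamma=0$ there.

Define
$$T=\chi(\phi-c')\,\chi(c-\phi)\,\gamma\ \text{ on }M,\qquad T=0\ \text{ elsewhere}.$$
This is $\gamma$ times a nonnegative $C^1$ function supported in $M$ whose differential is a multiple of $d\phi$. Hence $T$ is positive and closed, and its support is exactly $M$. By (A), it is a Levi current. ∎

## 4. Compact curves in $Y$

**Lemma 2.** *For $\psi\in\mathrm{Psh}^k$ and $c,s\in\mathbb R$, the compact set $K=\Sigma^k\cap\{\phi=c,\ \psi=s\}$ is empty or a local maximum set.*

*Proof.* Subtracting constants, we may assume $c=s=0$. Suppose the lemma fails. Take $g$ and $p$ from Lemma 1, scaled so that $g\le1$, and let $W\supset K$ be an open set on which $g$ is psh. The function
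$$q=(e^\phi-1-\phi)+(e^\psi-1-\psi)$$
is nonnegative, has compact sublevel sets, and vanishes exactly on $\{\phi=\psi=0\}$. So for some $\varepsilon>0$ the compact set $B=\{q\le\varepsilon\}\setminus W$ misses $\Sigma^k$. Put
$$v=e^\phi+e^\psi+\chi(\varepsilon g-q)\ \ge0.$$
Since $\chi''\ge0$, $0\le\chi'\le1$ and $dd^cq\le dd^c(e^\phi+e^\psi)$, we have
$$dd^cv\ \ge\ \varepsilon\,\chi'(\varepsilon g-q)\,dd^cg.$$
The right side is semipositive on $W$ and zero on $\{q>\varepsilon\}$, so it is semipositive outside $B$. It is positive definite at $p$.

Because $B$ is compact and misses $\Sigma^k$, some finite sum $\sigma$ of $C^k$ psh exhaustion functions is strictly psh at every point of $B$. For large $A$, the function $v+A\sigma$ is then a $C^k$ psh exhaustion function that is strictly psh at $p$. This contradicts $p\in\Sigma^k$. ∎

**Lemma 3.** *Under the hypotheses of (3), $Y$ contains uncountably many pairwise disjoint, smooth, connected, compact complex curves of self-intersection zero.*

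*Proof.* Since $\dim\mathcal E_x^k<3=\dim T_xY$, some $\psi\in\mathrm{Psh}^k$ has $d\psi|_{T_xY}\ne0$. Hence $\psi(U)$ contains an interval. By Sard's theorem, uncountably many $s\in\psi(U)$ are regular values of $\psi|_Y$.

For each such $s$, choose a component $C$ of $Y\cap\{\psi=s\}$ that meets $U$. It is a compact real surface, relatively open in $\{\phi=c,\psi=s\}$. Its normal bundle is trivialized by $(d\phi,d\psi)$. It therefore suffices to show that all tangent planes of $C$ are complex lines.

Let $p\in C\cap\Sigma^k$. The Levi form of the exhaustion function $e^\phi+e^\psi$ has a null complex line at $p$. By (1.2), both $d\phi$ and $d\psi$ vanish on this line, so it equals $T_pC$. Thus it suffices to prove $C\subseteq\Sigma^k$. As $C\cap\Sigma^k$ is closed and nonempty, we need only show that it is open in $C$.

Take holomorphic coordinates $(z,w)$ centred at $p$ with $T_pC=\{w=0\}$. In a sufficiently small bidisc $P=\{|z|\le r,\ |w|\le r\}$, the set $\{\phi=c,\psi=s\}$ is a graph $w=G(z)$ over $|z|\le r$, with $|G|<r$. We take $P$ inside a neighbourhood where the set $K$ of Lemma 2 has the local maximum property.

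Suppose that $(a,G(a))\notin\Sigma^k$ for some $|a|<r/2$. Then $K\cap P$ misses $\{|z-a|\le\delta\}$ for some $\delta>0$. The compact set $L=P\cap\{|z-a|\ge\delta\}$ contains $p$, and $K\cap bL\subset\{|z|=r\}$. On $\{|z|=r\}$ we have $|z-a|>r/2>|a|$. So for small $\varepsilon>0$ the function
$$|z-a|^{-2}+\varepsilon|w|^2,$$
which is strictly psh near $L$, is larger at $p$ than anywhere on $K\cap bL$. This contradicts Lemma 2. Hence the graph over $|z|<r/2$ lies in $\Sigma^k$, which proves openness. ∎

## 5. A compact curve through every point

Assume the hypotheses of (3). Since $\phi$ is psh and nonconstant, $X$ is noncompact. Let $t$ be a regular value of $\phi$, and let $D$ be a component of $\{\phi<t\}$. Then $\overline D$ is a compact connected manifold with nonempty $C^4$ boundary.

We use the classical solvability of the Dirichlet problem: for every smooth real 4-form $\Theta$ on $X$, there is a real $v\in C^3(\overline D)$ with
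$$dd^cv\wedge\omega=\Theta\ \text{ in }D,\qquad v=0\ \text{ on }bD.\tag{5.1}$$
Indeed, $v\mapsto dd^cv\wedge\omega/\omega^2$ is a multiple of the Laplace–Beltrami operator plus a real vector field. With zero boundary values it has index zero on Hölder spaces, and it is injective by the maximum principle. Schauder regularity gives $v\in C^3(\overline D)$; see [GT, §§6.3–6.4].

**Lemma 4.** *Let $C\subset D$ be a smooth compact complex curve with $C\cdot C=0$. There is a continuous function $u:\overline D\to[-\infty,0]$ that equals $-\infty$ on $C$, vanishes on $bD$, and is pluriharmonic and negative on $D\setminus C$.*

*Proof.* Let $\tau$ be the canonical section of $\mathcal O(C)$. Choose a smooth Hermitian metric on this bundle with $|\tau|=1$ outside a compact subset of $D$. Its Chern form $\alpha$ is a closed real $(1,1)$-form with compact support in $D$. The Poincaré–Lelong formula reads
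$$dd^c\log|\tau|=[C]-\alpha.$$
Pairing it with $\alpha$ gives $\int_D\alpha^2=\int_C\alpha=C\cdot C=0$.

Solve (5.1) with $\Theta=\alpha\wedge\omega$, and put $\beta=dd^cv-\alpha$. Since $\beta\wedge\omega=0$, the eigenvalues of $\beta$ with respect to $\omega$ at each point have the form $\lambda,-\lambda$. Therefore
$$\beta^2=-\lambda^2\omega^2.\tag{5.2}$$

At points of $bD$ we have $dv=\kappa\,d\phi$ for a real function $\kappa\in C^1(bD)$, and hence $d^cv=\kappa\,d^c\phi$. After pulling back to $bD$, (2.1) gives
$$d^cv\wedge dd^cv=\kappa\,d^c\phi\wedge d(\kappa\,d^c\phi)=\kappa^2\,d^c\phi\wedge dd^c\phi\ge0.$$
Also $\int_D\alpha\wedge dd^cv=0$, because $\alpha$ is closed and compactly supported. By Stokes' formula,
$$\int_D\beta^2=\int_D(dd^cv)^2=\int_{bD}d^cv\wedge dd^cv\ge0.$$
Together with (5.2), this forces $\beta=0$.

Thus $u=v+\log|\tau|$ satisfies $dd^cu=[C]$ in $D$ and vanishes on $bD$. It is psh and nonconstant, so it is negative in $D$ by the maximum principle. ∎

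**Proof of (3).** Let $p\in X$. Since $\phi$ is $C^4$ and $\dim_{\mathbb R}X=4$, Sard's theorem gives arbitrarily large regular values of $\phi$. As $X$ is connected, we can choose $D$ as above containing $Y\cup\{p\}$.

Among the curves of Lemma 3, choose two, $C_1$ and $C_2$, that miss $p$. Let $u_1,u_2$ be their functions from Lemma 4. On the connected surface $D'=D\setminus(C_1\cup C_2)$, the forms $\eta_j=\partial u_j$ are holomorphic, closed, and not identically zero. The function $u=u_1+u_2$ is finite and negative on $D'$. It tends to $0$ at $bD$ and to $-\infty$ at $C_1\cup C_2$. Hence
$$\text{the level sets of }u\text{ in }D'\text{ are compact.}\tag{5.3}$$

On each of the remaining curves of Lemma 3, both $u_j$ are harmonic, hence constant. So both $\eta_j$ annihilate the tangent lines of that curve, and $\eta_1\wedge\eta_2$ vanishes at its points. A nonzero holomorphic 2-form on $D'$ vanishes on at most countably many irreducible curves. Therefore $\eta_1\wedge\eta_2\equiv0$, and
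$$\eta_1=f\eta_2$$
for a meromorphic function $f$ on $D'$. This function is nonconstant, since near $C_1$ the form $\eta_1$ is unbounded while $\eta_2$ is bounded. Differentiating gives $df\wedge\eta_2=0$, and hence $df\wedge\partial u=0$.

Put $f_p=f-f(p)$ if $f$ is holomorphic at $p$, and $f_p=1/f$ otherwise. In both cases $p$ lies on an irreducible component $Z$ of the zero divisor of $f_p$. This $Z$ is a closed analytic curve in $D'$.

Near a general point of $Z$ there are coordinates $(z,w)$ in which $Z=\{z=0\}$ and $f_p=z^m$ with $m\ge1$. There $dz\wedge\partial u=0$, first off $Z$ and then on $Z$ by continuity. So $du$ vanishes on the tangent lines of $Z$ at general points. Since $Z$ is irreducible, $u$ is constant on $Z$. By (5.3), $Z$ is compact.

Every point of $X$ therefore lies on a compact complex curve $Z$. The integration current $[Z]$ is positive and closed, so it is a Levi current by (A). Hence $X=F\subseteq\Sigma^k$. This proves (3) and completes the proof of the theorem. ∎
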